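# Metastability of the super-Tonks–Girardeau gas and adiabatic invariance of Bethe strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ bosons on the line with the attractive interaction $-\frac2a\delta(x_i-x_j)$, in an external potential $V$ which breaks integrability. The system is not stable of the second kind, and its energy favors a collapse into a single cluster. We prove that the numbers of bound states of all sizes are nevertheless adiabatic invariants: per particle, they change at a rate at most $Ca^2\|V''\|_\infty$, where $C$ does not depend on $N$, on the coupling or on the state. A similar bound holds for time-dependent couplings. As a consequence, the super-Tonks–Girardeau gas is metastable uniformly in the particle number. In a harmonic trap, it survives for a number of oscillation periods at least proportional to $N$.

## 1. Introduction

The one-dimensional Bose gas with contact interactions was solved by Girardeau [Gi] for impenetrable particles, by Lieb and Liniger [LL] for finite repulsion, and by McGuire [McG] for attraction. In the attractive case the particles form bound states of every size, and the ground state has no thermodynamic limit. Astrakharchik, Boronat, Casulleras and Giorgini [ABCG] predicted that the model also has a highly excited, gas-like phase without bound states, the *super-Tonks–Girardeau gas*.

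This phase was produced by Haller et al. [Ha], who switched the interaction in a trapped gas from strong repulsion to strong attraction. It has since become a step in protocols which cycle the interaction slowly through all its values [Ka, Ze]. Our aim is to prove, from the many-body Schrödinger equation, that such a gas can be prepared and does not decay quickly.

### 1.1. Setting

On the space $\mathfrak H^N=L^2_s(\mathbb R^N)$ of symmetric wave functions we consider

$$
H_a=-\sum_{j=1}^N\partial_j^2-\frac2a\sum_{i<j}\delta(x_i-x_j),\qquad a>0,
$$

defined by its quadratic form on $H^1(\mathbb R^N)$. The length $a$ is the size of a bound pair, and $a\to0$ is the Tonks–Girardeau point. For a one-body potential $V$ we write $\mathbb V=\sum_jV(x_j)$. Both the coupling and the potential may depend on time, so the dynamics is

$$
i\partial_t\Psi(t)=\big(H_{a(t)}+\mathbb V(t)\big)\Psi(t),\qquad \Psi(0)=\Psi_0. \tag{1.1}
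$$

### 1.2. Collapse vs. metastability

A bound state of $n$ particles, also called an $n$-string, has energy $-n(n^2-1)/(12a^2)$ at rest. Hence the ground state energy is of order $-N^3$. One cluster of about $N^{1/3}$ particles already releases an extensive amount of energy, and energy conservation gives no useful bound on a gas-like state. Two situations must be distinguished.

- **Integrable case.** If $V=0$ and $a$ is constant, the number of $n$-strings is conserved for each $n$. A gas without bound states remains so forever.
- **Non-integrable case.** A trap, or a change of $a$, destroys these conservation laws and couples the gas-like states to the clustered ones.

The experiments belong to the second case. There the trapping energy is extensive and no spectral gap protects the gas, so ordinary perturbation theory and the adiabatic theorem give no bound uniform in $N$.

### 1.3. Earlier work on the attractive gas

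On a ring without external potential, the Bethe ansatz has been used to study the gas-like eigenstates [BBGO], their overlap with the Tonks–Girardeau ground state [CGYHG], and their continuation in the coupling [YTC]. For trapped systems there are few-body and numerical computations [GA, MF, TH]. Panfil, De Nardis and Caux [PDC] estimated the rate of bound state formation perturbatively.

Generalized hydrodynamics [DY, BAC] predicts that the number of strings of each length is conserved in slowly varying traps and under slow changes of an attractive coupling. This prediction underlies the analysis in [KBC, Ba]. It rests on an assumption of local relaxation.

To our knowledge, no rigorous bound uniform in $N$ was known for the production of bound states in a trap. We prove such a bound, with explicit constants, for all initial states, densities and attractive couplings. It establishes the predicted conservation law on the hydrodynamic time scale and far beyond it, without any assumption of local equilibrium.

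## 2. Main results

The following conditions are in force throughout.

**Assumption 1.** The function $a\in C^2([0,T])$ is positive. The potential $V(t,x)$ is real and measurable, $V(t,\cdot)$ has a Lipschitz derivative, and $|V(t,0)|+|V'(t,0)|+\|V''(t)\|_\infty$ is bounded on $[0,T]$.

Let $\Sigma=\{\Psi\in\mathfrak H^N:\nabla\Psi,\ |x|\Psi\in L^2\}$. A *solution* of (1.1) is a function in $C([0,T];\mathfrak H^N)\cap L^\infty([0,T];\Sigma)$ which satisfies the equation in the dual space $\Sigma^*$. There is exactly one for each $\Psi_0\in\Sigma$ (see Remark 15).

### 2.1. Adiabatic invariance of the string numbers

We recall the spectral theory of $H_1$. Let $\mu=(\mu_1,\dots,\mu_\ell)$ be a partition of $N$, and let $\mathbb R^\ell_{\ne}$ be the set of $p\in\mathbb R^\ell$ with distinct entries. The *rapidities* $\lambda_1,\dots,\lambda_N$ are the numbers

$$
\lambda_{\alpha,r}=p_\alpha+i\Big(r-\frac{\mu_\alpha+1}2\Big),\qquad 1\le\alpha\le\ell,\quad 1\le r\le\mu_\alpha .
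$$

For $x_1<\dots<x_N$, the Bethe function is

$$
\varphi_{\mu,p}(x)=\sum_{\pi\in S_N}\prod_{j<l}F_{\pi(j)\pi(l)}\prod_je^{i\lambda_{\pi(j)}x_j},\qquad F_{jl}=1-\frac{i}{\lambda_j-\lambda_l}. \tag{2.1}
$$

We call $\chi(p)$ symmetric if it is invariant under $p_\alpha\leftrightarrow p_\beta$ whenever $\mu_\alpha=\mu_\beta$. For symmetric $\chi\in C_c^\infty(\mathbb R^\ell_{\neq})$, we call $\Psi_{\mu,\chi}=\int\chi(p)\varphi_{\mu,p}\,dp$ a *wave packet*.

The following theorem is due to Oxford [Ox] and Heckman–Opdam [HO]. See also [PS, Theorem 2] for completeness and [Do, Appendix B] for the orthogonality relations.

**Lemma 2** (Bethe representation). *There are continuous weights $w_\mu>0$ on $\mathbb R^\ell_{\ne}$ such that $\chi\mapsto\Psi_{\mu,\chi}$ extends to a unitary map from $\bigoplus_\mu L^2_{\rm sym}(\mathbb R^\ell,w_\mu\,dp)$ onto $\mathfrak H^N$. In this representation, $H_1$ is multiplication by $\sum_j\lambda_j^2$.*

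Let $\mathcal N_n$ be multiplication by the number of parts of $\mu$ equal to $n$. It counts the $n$-particle molecules which emerge if the gas is released from the trap. We set

$$
\mathcal S_m=\sum_{n\ge1}\min(m,n)\,\mathcal N_n,\qquad \mathcal B=N-\mathcal N_1 .
$$

Thus $\mathcal S_1$ is the total number of strings and $\mathcal B$ is the number of bound particles. We have $0\le\mathcal S_m\le N$ and

$$
\mathcal N_n=2\mathcal S_n-\mathcal S_{n-1}-\mathcal S_{n+1},\qquad \mathcal B\le 2(N-\mathcal S_1). \tag{2.2}
$$

The dilation $(D_a\Phi)(x)=a^{-N/2}\Phi(x/a)$ satisfies $D_a^*H_aD_a=a^{-2}H_1$. For any of the above operators $\mathcal O$, its expectation at the instantaneous coupling is therefore

$$
\langle\mathcal O\rangle_t=\langle\Psi(t),D_{a(t)}\mathcal OD_{a(t)}^*\Psi(t)\rangle .
$$

We measure the violation of integrability by the dimensionless number

$$
\Lambda=\int_0^T\Big\|a^2V''+\frac{a\ddot a}2\Big\|_{L^\infty(\mathbb R)}dt+\frac{|a\dot a|(0)+|a\dot a|(T)}2 .
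$$

**Theorem 3** (Adiabatic invariance). *Let $N,m\ge1$, and put $c_m=\sum_{l=1}^m1/l$ and $C_m=6c_m^2/m$. Every solution of (1.1) satisfies*

$$
e^{-C_m\Lambda}\langle\mathcal S_m\rangle_0\le\langle\mathcal S_m\rangle_T\le e^{C_m\Lambda}\langle\mathcal S_m\rangle_0. \tag{2.3}
$$

*In particular, if $\|\Psi_0\|=1$, then $|\langle\mathcal N_n\rangle_T-\langle\mathcal N_n\rangle_0|\le28\Lambda N$ for all $n$.*

Neither the size of $V$ nor that of the force $V'$ enters the estimate. Consider the hydrodynamic scaling $V=v(\varepsilon t,\varepsilon x)$, $a=\tilde a(\varepsilon t)$, where $v''$ and $\tilde a$ are bounded, as are the first two derivatives of $\tilde a$. Then $\Lambda=O(\varepsilon+\varepsilon^2T)$. The string numbers per particle are thus conserved up to $O(\varepsilon)$ for $T\sim\varepsilon^{-1}$, and up to $o(1)$ for all $T\ll\varepsilon^{-2}$.

Note also that $N-\mathcal S_m=\sum_n(n-m)_+\mathcal N_n$ and $C_m=O(m^{-1}\log^2m)$. The bound on the formation of large clusters is therefore stronger still.

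### 2.2. The super-Tonks–Girardeau gas

A *hard-core state* is a normalized function in $\mathfrak H^N\cap H^1(\mathbb R^N)$ which vanishes on all hyperplanes $x_i=x_j$. These are the states of finite kinetic energy of the Tonks–Girardeau gas.

**Theorem 4** (Metastability). *If $\Psi_0\in\Sigma$ is a hard-core state, then the solution of (1.1) satisfies*

$$
\langle\mathcal B\rangle_T\le80\,a(0)^2\|\nabla\Psi_0\|^2+12\Lambda N .
$$

We specialize this to the harmonic trap $V(x)=\omega^2x^2/4$, whose frequency is $\omega$. The Tonks–Girardeau ground state is the modulus of the Slater determinant of the first $N$ oscillator eigenfunctions. Its semiclassical central density is $\rho=\sqrt{N\omega}/\pi$. For a final coupling $a_*>0$, let $\gamma=1/(a_*\rho)$ be the usual dimensionless interaction strength.

**Corollary 5** (Quench and ramp). *Let $\Psi_0$ be the Tonks–Girardeau ground state in the harmonic trap.*

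*(i) If $a(t)=a_*$, then for all $t\ge0$,*

$$
\frac{\langle\mathcal B\rangle_t}N\le\frac{\pi^2}{\gamma^2}\Big(20+\frac{6\omega t}N\Big).
$$

*(ii) Let $\theta\in C^2([0,\infty);[0,1])$ satisfy $\theta(0)=\theta'(0)=0$ and $\theta=1$ on $[1,\infty)$. If $a(t)=a_0+(a_*-a_0)\theta(\omega t)$ with $0<a_0\le a_*/\sqrt N$, then for all $t\ge1/\omega$,*

$$
\langle\mathcal B\rangle_t\le\frac{\pi^2}{\gamma^2}\big(20+6\|\theta''\|_{L^1}+6\omega t\big).
$$

By (i), after a quench to large $\gamma$ the bound fraction stays small as long as $\omega t\ll\gamma^2N$. By (ii), a ramp shorter than one trap period reaches *any* fixed $\gamma>0$, while the expected *total number* of bound particles stays bounded as $N\to\infty$.

The commutator estimate behind these results is sharp up to its constant (Remark 16). We do not claim that the resulting lifetime is optimal in a static trap. We also do not estimate the energy released by the particles which do bind.

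**Notation.** Inner products are linear in the second argument. In Sections 3–6 we take $a=1$, fix $m$, and omit $m$ from the notation for auxiliary operators.

## 3. Proof strategy

Since the energy does not control the solution, we look for estimates which need no information about it. The main step is an operator inequality.

**Proposition 6.** *For every $N$ and every real $V\in C_c^\infty(\mathbb R)$,*

$$
\pm i[\mathbb V,\mathcal S_m]\le C_m\|V''\|_\infty\,\mathcal S_m\qquad\text{on }\mathfrak H^N .
$$

Theorem 3 will follow from Grönwall's lemma and a change of variables which turns a time-dependent coupling into a harmonic potential. For Theorem 4 we also need a bound at time zero.

**Proposition 7.** *Every hard-core state satisfies $\langle\Psi,(N-\mathcal S_1)\Psi\rangle\le40\|\nabla\Psi\|^2$.*

Both statements compare the Bethe representation with position space. We avoid estimating the $N!$ terms of (2.1) by giving $\mathcal S_m$ a positive density in position space.

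### 3.1. String numbers as winding numbers

For $s\in\mathbb R$, define in the Bethe representation

$$
A(s)=\prod_{j=1}^N\frac{s-\lambda_j-im/2}{s-\lambda_j+im/2},\qquad q(s)=-iA(s)^*\partial_sA(s). \tag{3.1}
$$

**Lemma 8.** *The operator $A(s)$ is unitary on $\mathfrak H^N$, is $C^1$ in norm, and tends strongly to $1$ as $s\to\pm\infty$. The operator $q(s)$ is bounded, nonnegative and commutes with $A(s)$. Moreover,*

$$
\frac1{2\pi}\int_{\mathbb R}q(s)\,ds=\mathcal S_m\qquad\text{strongly}. \tag{3.2}
$$

*Proof.* After cancellations, an $n$-string with center $p$ contributes the factor

$$
\prod_{l=1}^{\min(m,n)}\frac{s-p-i\kappa_l}{s-p+i\kappa_l},\qquad \kappa_l=\frac{m+n+1}2-l\ge\frac12,
$$

to $A(s)$. Its contribution to $q(s)$ is

$$
\sum_{l=1}^{\min(m,n)}\frac{2\kappa_l}{(s-p)^2+\kappa_l^2}. \tag{3.3}
$$

Each summand has integral $2\pi$. All claims follow from these formulas and dominated convergence. ∎

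Together with (2.2), this is an integrated form of the string–charge duality of [IQDB].

### 3.2. From a time delay to the commutator estimate

We regard the coordinate on the line as a fictitious time, and let an auxiliary spin $m/2$, the *probe*, travel through the gas while absorbing and emitting particles. This is the chiral Dicke model, solved by Rupasov and Yudson [RY]; see [Ma] for its bound states and their time delays.

The scattering operator of the probe is $A(s)$, so $q(s)$ is a time delay in the sense of Smith [Sm]. It equals the integral over the line of the excitation number of the probe. This is the positive density we need.

We then send three probes through the gas, one directly behind the other. Neighboring probes obey an exact local conservation law, whose density is the interaction $h$ of the integrable spin-$m/2$ Heisenberg chain [KRS, Bab]. (Links between the nonlinear Schrödinger equation and Heisenberg magnets go back to [ZT, Gu].) Using this law twice, we express

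$$
i[\mathbb V,q(s)]-\partial_s\big(A(s)^*\mathbb VA(s)\big)
$$

as an integral of $V''$ against the three-spin observable $i[h_{12},h_{23}]$. The total derivative disappears in (3.2). What remains is a bound on a matrix of size $(m+1)^3$, in which $N$ no longer occurs.

**Organization of the paper.** Section 4 treats one probe. Propositions 6 and 7 are proved in Sections 5 and 6, and the main results are deduced in Section 7.

## 4. Scattering by a single probe

### 4.1. The propagator

Let $\mathcal F$ be the bosonic Fock space over $L^2(\mathbb R)$. We write its elements as functions of a finite set $X\subset\mathbb R$, with

$$
\|\Phi\|^2=\sum_{r\ge0}\int_{x_1<\dots<x_r}|\Phi(\{x_1,\dots,x_r\})|^2\,dx .
$$

Up to the factor $\sqrt{N!}$, the $N$-particle sector is $\mathfrak H^N$. Annihilation operators and exponential vectors are given by $(b_y\Phi)(X)=\Phi(X\cup\{y\})$ and $e(f)(X)=\prod_{x\in X}f(x)$. The Fock space $\mathcal F_I$ over an interval $I$ is a tensor factor of $\mathcal F$.

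We use the following standard facts from quantum stochastic calculus [HP], [Pa, Chapter III]. Here $dB$ and $dB^*$ are the annihilation and creation differentials.

**Lemma 9.** *Let $L$ and $K(y)$ be operators on a finite-dimensional Hilbert space $\mathfrak h$, with $K$ continuous and $K+K^*=-L^*L$. The equation*

$$
dU=(L\,dB^*-L^*dB+K\,dy)\,U,\qquad U(x,x)=1,
$$

*has a unique solution $U(y,x)$, $y\ge x$. It is a strongly continuous unitary propagator on $\mathfrak h\otimes\mathcal F$, acts only on $\mathfrak h\otimes\mathcal F_{(x,y)}$, and has the following properties.*

*(i) $\langle\xi'\otimes e(g),U(y,x)\,\xi\otimes e(f)\rangle=e^{\langle g,f\rangle}\langle\xi',M^{g,f}(y,x)\xi\rangle$, where $M^{g,f}(x,x)=1$ and $\partial_yM^{g,f}=(\bar gL-fL^*+K)M^{g,f}$.*

*(ii) Let $O$ act on $\mathfrak h$, let $\Xi,\Xi'\in\mathfrak h\otimes\mathcal F$ have bounded particle number, and write $U=U(y,x)$. Then, in the sense of absolutely continuous functions,*

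$$
\begin{aligned}
\partial_y\langle U\Xi',OU\Xi\rangle={}&\langle U\Xi',(L^*OL+K^*O+OK)U\Xi\rangle\\
&+\langle U\Xi',[L^*,O]Ub_y\Xi\rangle+\langle Ub_y\Xi',[O,L]U\Xi\rangle .
\end{aligned}
$$

*In particular, if $O$ commutes with $L$ and $L^*$, then $\partial_y(U^*OU)=U^*[O,K]U$.*

*(iii) If $\tilde U$ is the solution for $(L,\tilde K)$, then $\partial_y(U^*\tilde U)=U^*(\tilde K-K)\tilde U$.*

*(iv) If $U_j$ is the solution for $(L_j,K_j)$ on $\mathfrak h_j$, then $U_2U_1$ is the solution for $(L_1+L_2,\ K_1+K_2-L_2^*L_1)$ on $\mathfrak h_1\otimes\mathfrak h_2$.*

Items (ii)–(iv) are the quantum Itô formula applied to $U^*OU$, $U^*\tilde U$ and $U_2U_1$; the only nonzero product of differentials is $dB\,dB^*=dy$. Item (ii) is usually stated for exponential vectors. It extends by homogeneity and density, since $\int b_y^*b_y\,dy$ is the particle number. Item (iv) is the rule for cascaded systems of Gardiner and Carmichael [Ga, Ca].

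A *probe with detuning* $s(y)\in\mathbb R$ is the choice $\mathfrak h=\operatorname{span}\{|0\rangle,\dots,|m\rangle\}$ and

$$
L|k\rangle=\sqrt{\beta_k}\,|k-1\rangle,\quad \beta_k=k(m-k+1),\quad \nu|k\rangle=k|k\rangle,\quad K=-\tfrac12L^*L+is(y)\nu .
$$

Thus $L^*$, $L$ and $\nu-m/2$ are the usual operators of spin $m/2$. We denote the propagator by $U_s$. For real $V\in C_c^\infty$ and constant $s$,

$$
U_{s+V'}(y,x)=e^{i\mathbb V+iV(y)\nu}\,U_s(y,x)\,e^{-i\mathbb V-iV(x)\nu}. \tag{4.1}
$$

Indeed, both sides have the same matrix elements in (i), because $e^{iV\nu}Le^{-iV\nu}=e^{-iV}L$.

### 4.2. Regular solutions

Let $s$ be constant, fix $x$, and consider $\mathfrak h$-valued functions $\Phi(y;X)$, $y\ge x$, which vanish for large $|X|$. Assume that on each region where the order of $x$, $y$ and the points of $X$ is fixed, $\Phi$ and $\partial_y\Phi$ are continuous up to the boundary and decay rapidly in $X$, locally uniformly in $y$. We call $\Phi$ a *regular solution* if

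$$
\partial_y\Phi=K\Phi-L^*b_+\Phi,\qquad b_-\Phi=b_+\Phi+L\Phi, \tag{4.2}
$$

where $(b_\pm\Phi)(y;X)=\Phi(y;X\cup\{y\pm0\})$.

**Lemma 10.** *A regular solution satisfies $\Phi(y)=U_s(y,x)\Phi(x)$.*

*Proof.* For two regular solutions, differentiating the integrals with their moving boundaries gives

$$
\partial_y\langle\Phi',\Phi\rangle=\langle\partial_y\Phi',\Phi\rangle+\langle\Phi',\partial_y\Phi\rangle+\langle b_-\Phi',b_-\Phi\rangle-\langle b_+\Phi',b_+\Phi\rangle .
$$

This vanishes by (4.2) and $K+K^*=-L^*L$.

Let $f\in C_c(\mathbb R)$ and $M=M^{0,f}$. If $X\cap(x,y)=\{t_1<\dots<t_r\}$, then the value of $U_s(y,x)\,\xi\otimes e(f)$ at $X$ is

$$
\Big(\prod_{t\in X\setminus(x,y)}f(t)\Big)\,M(y,t_r)\big(f(t_r)+L\big)M(t_r,t_{r-1})\cdots\big(f(t_1)+L\big)M(t_1,x)\,\xi .
$$

To see this, pair the expression with $e(g)$: the result is the Dyson series of Lemma 9(i).

The expression satisfies (4.2). So does its part with a fixed value of $|X|+\nu$, which is therefore a regular solution. Only finitely many of these parts overlap with $\Phi$. Hence

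$$
\langle U_s(y,x)\,\xi\otimes e(f),\Phi(y)\rangle=\langle\xi\otimes e(f),\Phi(x)\rangle .
$$

The vectors $\xi\otimes e(f)$ are total and $U_s$ is unitary, so the claim follows. ∎

### 4.3. Wave operators and time delay

**Lemma 11.** *For $s,y\in\mathbb R$ and $\Psi\in\mathcal F$, the limits*

$$
\Theta_s^-(y)\Psi=\lim_{x\to-\infty}U_s(y,x)\,|0\rangle\otimes\Psi,\qquad \Theta_s^+(y)\Psi=\lim_{x\to+\infty}U_s(x,y)^*\,|0\rangle\otimes\Psi
$$

*exist. They define isometries $\mathcal F\to\mathfrak h\otimes\mathcal F$ which act only on $\mathcal F_{(-\infty,y)}$ and $\mathcal F_{(y,\infty)}$, respectively. For $\Psi\in\mathfrak H^N$,*

$$
\Theta_s^-(y)\Psi=\Theta^+_s(y)A(s)\Psi, \tag{4.3}
$$

$$
\int_{\mathbb R}\|\nu^{1/2}\Theta^-_s(y)\Psi\|^2\,dy=\langle\Psi,q(s)\Psi\rangle. \tag{4.4}
$$

*Proof.* We use the Bethe solutions of [RY], which we verify in a form suited to our setting.

**Step 1.** Fix $\mu$ and $p\in\mathbb R^\ell_{\neq}$ with all $p_\alpha\ne s$. Put $u_j=s-\lambda_j$ and $u_j^\pm=u_j\pm im/2$, so that $F_{jl}=1+i/(u_j-u_l)$. For $z\in\mathbb R^N$ let

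$$
w(y;z)=\prod_{j,l:\,z_j<z_l}F_{jl}\ \prod_je^{i\lambda_jz_j}\prod_{j:\,z_j<y}\frac{u_j^-}{u_j^+}\ \prod_{j:\,z_j=y}\frac1{u_j^+}.
$$

For $y\notin X$ and $|X|=N-k$ with $k\ge0$, define

$$
\Phi_p(y;X)=\sum_zw(y;z)\,\xi_k,\qquad \xi_k=(-iL^*)^k|0\rangle. \tag{4.5}
$$

The sum runs over all $z$ whose entries are the points of $X$, once each, and the point $y$, $k$ times. We set $\Phi_p=0$ for $|X|>N$.

We claim that $\Phi_p$ satisfies (4.2). For a set $Z$ of $k$ indices,

$$
\sum_{j\in Z}u_j^\pm\prod_{l\in Z\setminus\{j\}}\Big(1\mp\frac i{u_j-u_l}\Big)=\sum_{j\in Z}u_j\pm\frac i2\beta_k. \tag{4.6}
$$

Indeed, the left side is a symmetric rational function with at most simple poles at $u_j=u_l$, hence a polynomial. It therefore equals the sum of its homogeneous parts of degrees one and zero. These are $\sum u_j$ and $\pm\frac i2\big(km-k(k-1)\big)$.

For $|X|\geq N$, (4.2) is trivial. Let $k\ge1$, fix a term $z$ of (4.5), and put $Z=\{j:z_j=y\}$. Moving $z_j$, $j\in Z$, to $y\pm0$ multiplies $w$ by the $j$-th summand in (4.6). Every term of $b_\pm\Phi_p$ arises exactly once in this way. Hence the contribution of $z$ to $b_\pm\Phi_p$ is

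$$
w(y;z)\Big(\sum_{j\in Z}u_j\pm\frac i2\beta_k\Big)\xi_{k-1}.
$$

The second equation in (4.2) follows from $L\xi_k=-i\beta_k\xi_{k-1}$. The first follows from

$$
L^*\xi_{k-1}=i\xi_k,\qquad K\xi_k=\Big(iks-\frac{\beta_k}2\Big)\xi_k,
$$

since $\partial_y$ multiplies the term by $i\sum_{j\in Z}\lambda_j=iks-i\sum_{j\in Z}u_j$. These relations also hold for $k>m$, where $\xi_k=0$.

**Step 2.** Since $F_{jl}=0$ when $\lambda_j=\lambda_l+i$, a nonzero term has $z_{\alpha,1}\le\dots\le z_{\alpha,\mu_\alpha}$ for each $\alpha$. In that case

$$
\prod_re^{i\lambda_{\alpha,r}z_{\alpha,r}}=\exp\Big(ip_\alpha\sum_rz_{\alpha,r}-\frac12\sum_{r<r'}|z_{\alpha,r}-z_{\alpha,r'}|\Big). \tag{4.7}
$$

Let $\Psi=\Psi_{\mu,\chi}$ be a wave packet such that all $p_\alpha\ne s$ on $\operatorname{supp}\chi$. By Lemma 2, these packets are total in $\mathfrak H^N$. Put $\Phi=\int\chi(p)\Phi_p\,dp$.

The rational factors in $w$ are smooth on $\operatorname{supp}\chi$. By (4.7) and integration by parts in $p$, each term of $\Phi$ and $\partial_y\Phi$ decays faster than any power of $|z|$. Thus $\Phi$ is a regular solution. Moreover, $\|\nu\Phi(y)\|$ decays rapidly, because $|z|\ge|y|$ when $k\ge1$. Comparing the component $k=0$ with (2.1) and (3.1), we find that in norm

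$$
\lim_{y\to-\infty}\Phi(y)=|0\rangle\otimes\Psi,\qquad \lim_{y\to+\infty}\Phi(y)=|0\rangle\otimes A(s)\Psi. \tag{4.8}
$$

Lemma 10 now gives $\Theta_s^-(y)\Psi=\Phi(y)=\Theta^+_s(y)A(s)\Psi$. The existence of the limits and (4.3) extend by density. The localization of $\Theta_s^\pm$ is inherited from $U_s$.

**Step 3.** Let $\Psi$ be a finite sum of such packets, and let $s'$ be close to $s$. Lemma 9(iii) and (4.8) yield

$$
\langle A(s)\Psi,A(s')\Psi\rangle-\|\Psi\|^2=i(s'-s)\int\langle\nu\Theta_s^-(y)\Psi,\Theta^-_{s'}(y)\Psi\rangle\,dy .
$$

By the explicit formula, $\Theta^-_{s'}(y)\Psi$ is continuous in $s'$. Dividing by $i(s'-s)$ and using dominated convergence gives (4.4).

For general $\Psi$, take such sums $\Psi_k\to\Psi$. The functions $\nu^{1/2}\Theta_s^-(\cdot)\Psi_k$ converge pointwise, and they form a Cauchy sequence in $L^2(dy)$ since $q(s)$ is bounded. Hence (4.4) passes to the limit. ∎

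By (4.1), the wave operator $\Theta^-$ also exists for the detuning $s+V'$, and

$$
\int\|\nu^{1/2}\Theta^-_{s+V'}(y)\Psi\|^2\,dy=\langle\Psi,e^{i\mathbb V}q(s)e^{-i\mathbb V}\Psi\rangle. \tag{4.9}
$$

## 5. The commutator estimate

### 5.1. Cascades of probes

Take $r$ probes with detunings $s_1(y),\dots,s_r(y)$, each of the form $s+V_j'$ with $V_j\in C_c^\infty$. For an *input* $\Psi\in\mathfrak H^N$ and an operator $O$ on $\mathfrak h^{\otimes r}$, set

$$
\Xi(y)=\Theta^-_r(y)\cdots\Theta_1^-(y)\Psi,\qquad \mathbb E_y[O]=\langle\Xi(y),O\,\Xi(y)\rangle,
$$

where the index now labels the probe. We also write $R_{jl}=\frac12(L_j^*L_l-L_l^*L_j)$.

**Lemma 12.** *(i) If $O$ commutes with $L=\sum_jL_j$ and with $L^*$, then*

$$
\partial_y\mathbb E_y[O]=\mathbb E_y\Big[\Big[O,\ \sum_{j<l}R_{jl}+i\sum_js_j(y)\nu_j\Big]\Big].
$$

*(ii) If $O$ does not act on the last probe, removing that probe leaves $\mathbb E_y[O]$ unchanged.*

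*(iii) If $s_1=s$ is constant and $O$ does not act on the first probe, then removing that probe and replacing the input by $A(s)\Psi$ leaves $\mathbb E_y[O]$ unchanged.*

*Proof.* For $x<y$ and $j\ne l$, the operators $\Theta_j^-(x)$ and $U_l(y,x)$ act on different tensor factors. Hence

$$
\Xi(y)=U_r(y,x)\cdots U_1(y,x)\,\Xi(x).
$$

By Lemma 9(iv), this product is the propagator for $L$ and $K=-\frac12L^*L+\sum_{j<l}R_{jl}+i\sum_js_j\nu_j$. So (i) follows from Lemma 9(ii).

Item (ii) holds because $\Theta_r^-(y)$ is an isometry. For (iii), write $\Theta_1^-(y)\Psi=\Theta_1^+(y)A(s)\Psi$ by (4.3). The isometry $\Theta_1^+(y)$ acts to the right of $y$. It therefore commutes with all the other $\Theta_j^-(y)$ and drops out of the expectation. ∎

### 5.2. An identity for two spins

On $\mathfrak h\otimes\mathfrak h$, let $\Pi_J$ be the projection onto total spin $J\in\{0,\dots,m\}$, and define

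$$
h=\sum_{J=0}^mh(J)\,\Pi_J,\qquad h(J)=2\sum_{l=J+1}^m\frac1l .
$$

For $m=1$, this is the identity minus the exchange operator. We write $h_{jl}$ for $h$ acting on the probes $j,l$. It commutes with $L_j+L_l$, with $L_j^*+L_l^*$, and with $\nu_j+\nu_l$. The first identity below is an infinitesimal form of the Yang–Baxter relation of [KRS].

**Lemma 13.** *We have*

$$
[h_{12},R_{12}]=\nu_1-\nu_2, \tag{5.1}
$$

$$
\pm i[h_{12},h_{23}]\le\frac{C_m}3(\nu_1+\nu_2+\nu_3). \tag{5.2}
$$

*Proof.* The operator $d=\nu_1-\nu_2$ is a component of a vector operator, so it changes $J$ by at most one. It is odd under the exchange of the two spins, which acts as $(-1)^{m-J}$. Hence $\Pi_Jd\,\Pi_{J'}=0$ unless $|J-J'|=1$.

The Casimir operator $\mathbf J^2=\sum_JJ(J+1)\Pi_J$ equals $L_1^*L_2+L_2^*L_1$ plus a function of $\nu_1,\nu_2$. Thus $[d,\mathbf J^2]=4R_{12}$, and

$$
\Pi_J[h,R_{12}]\Pi_{J'}=\tfrac14\big(h(J)-h(J')\big)\big(J'(J'+1)-J(J+1)\big)\,\Pi_Jd\,\Pi_{J'} .
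$$

The scalar factor equals $1$ when $|J-J'|=1$. This proves (5.1).

Both $h_{12}$ and $h_{23}$ preserve the subspace on which $\nu_1+\nu_2+\nu_3=k$. There, the total spin of each pair is at least $m-k$. Since $1/l$ is decreasing,

$$
0\le h_{12},\,h_{23}\le\eta:=2c_m\min(1,k/m).
$$

Subtracting $\eta/2$ from both operators shows that on this subspace

$$
\|[h_{12},h_{23}]\|\le\frac{\eta^2}2\le\frac{2c_m^2k}m .
$$

This is (5.2). ∎

### 5.3. Conclusion of Proposition 6

Fix $s$, and abbreviate $A=A(s)$ and $q=q(s)$.

**Step 1: two probes.** Take the detunings $s_1=s$ and $s_2=s+\epsilon V'$, and the input $A^*\Psi$. Denote the expectation by $\mathbb E^\epsilon_y$. Lemma 12(i) and (5.1) give

$$
\partial_y\mathbb E^\epsilon_y[h_{12}]=\mathbb E_y^\epsilon[\nu_1-\nu_2]+\epsilon V'(y)\,\mathbb E^\epsilon_y\big[i[h_{12},\nu_2]\big]. \tag{5.3}
$$

By Lemma 12(ii), (iii), together with (4.4) and (4.9),

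$$
\int\mathbb E_y^\epsilon[\nu_1]\,dy=\langle\Psi,q\Psi\rangle,\qquad \int\mathbb E^\epsilon_y[\nu_2]\,dy=\langle\Psi,e^{i\epsilon\mathbb V}qe^{-i\epsilon\mathbb V}\Psi\rangle .
$$

Since $0\le h_{12}\le2c_m(\nu_1+\nu_2)$, the function $\mathbb E^\epsilon_y[h_{12}]$ is integrable. So is its derivative, whose integral therefore vanishes.

We integrate (5.3), divide by $\epsilon$ and let $\epsilon\to0$. By (4.1), $\mathbb E_y^\epsilon$ is continuous in $\epsilon$, and $V'$ has compact support. We obtain

$$
\langle\Psi,i[\mathbb V,q]\Psi\rangle=\int V'(y)\,\mathbb E^0_y\big[i[h_{12},\nu_2]\big]\,dy. \tag{5.4}
$$

**Step 2: three probes.** Now take three probes with the same detuning $s$, again with input $A^*\Psi$. Let $R=R_{12}+R_{13}+R_{23}$. The operator $h_{12}$ commutes with $R_{13}+R_{23}$, and $h_{23}$ commutes with $R_{12}+R_{13}$. Hence, by (5.1),

$$
[h_{12},R]=\nu_1-\nu_2,\qquad [h_{23},R]=\nu_2-\nu_3 .
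$$

The Jacobi identity gives

$$
\big[[h_{12},h_{23}],R\big]=[\nu_1-\nu_2,h_{23}]+[h_{12},\nu_2-\nu_3]=[h_{12},\nu_2]-[h_{23},\nu_3].
$$

Therefore, by Lemma 12(i),

$$
\partial_y\mathbb E_y\big[i[h_{12},h_{23}]\big]=\mathbb E_y\big[i[h_{12},\nu_2]\big]-\mathbb E_y\big[i[h_{23},\nu_3]\big].
$$

We multiply by $V'$ and integrate. By Lemma 12(ii), the first term on the right gives (5.4) for $\Psi$. By Lemma 12(iii), the second gives (5.4) for $A\Psi$. Integrating by parts on the left, we arrive at the exact identity

$$
\langle\Psi,i[\mathbb V,q]\Psi\rangle-\langle A\Psi,i[\mathbb V,q]A\Psi\rangle=-\int V''(y)\,\mathbb E_y\big[i[h_{12},h_{23}]\big]\,dy. \tag{5.5}
$$

**Step 3: integration over the detuning.** Since $\partial_sA=iqA$, we have

$$
\langle A\Psi,i[\mathbb V,q]A\Psi\rangle=\partial_s\langle A\Psi,\mathbb VA\Psi\rangle .
$$

Lemma 12(ii), (iii) and (4.4) give $\int\mathbb E_y[\nu_j]\,dy=\langle\Psi,q\Psi\rangle$ for $j=1,2,3$, because $A$ commutes with $q$. So (5.2) and (5.5) imply

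$$
\Big|\langle\Psi,i[\mathbb V,q(s)]\Psi\rangle-\partial_s\langle A(s)\Psi,\mathbb VA(s)\Psi\rangle\Big|\le C_m\|V''\|_\infty\langle\Psi,q(s)\Psi\rangle .
$$

Integrate over $|s|\le s_0$ and let $s_0\to\infty$. The boundary terms cancel in the limit, since $\mathbb V$ is bounded on $\mathfrak H^N$ and $A(\pm s_0)\to1$ strongly. Proposition 6 now follows from (3.2). ∎

## 6. Estimate for hard-core states

In this section we prove Proposition 7. We use one probe with $m=1$ and $s=0$, so that $L^*L=\nu$ and $L^2=0$. By (3.3), an $n$-string contributes at most $4/n\le4$ to $q(0)$. Hence $q(0)\le4\mathcal S_1$, and it suffices to bound

$$
D:=N-\tfrac14Q,\qquad Q=\langle\Psi,q(0)\Psi\rangle .
$$

**Step 1.** For an operator $O$ on $\mathfrak h$, write $\hat O(y)=\Theta^-_0(y)^*O\,\Theta_0^-(y)$. For any $\Psi$ with a fixed particle number, put

$$
\psi(y)=b_y\Psi,\qquad v(y)=\hat L(y)\Psi,\qquad r(y)=\langle\Psi,\hat\nu(y)\Psi\rangle .
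$$

Then $\|v\|^2\le r$, and $\int r=Q$ by (4.4). Applying Lemma 9(ii) to $O=L$ and $O=\nu$, and letting $x\to-\infty$, we get

$$
v'=-\tfrac12v+(2\hat\nu-1)\psi,\qquad r'=-r-2\operatorname{Re}\langle\psi,v\rangle. \tag{6.1}
$$

In particular $v\in H^1(\mathbb R;\mathcal F)$, and $r'\le-\frac12r+2\|\psi\|^2$. Since $r$ is bounded, it follows that

$$
\langle\Psi,\hat\nu(y)\Psi\rangle\le2\int_{-\infty}^ye^{-(y-z)/2}\|b_z\Psi\|^2\,dz. \tag{6.2}
$$

**Step 2.** Now let $\Psi$ be a hard-core state, so that $\int\|\psi\|^2=N$ and $\int\|\psi'\|^2=\|\nabla\Psi\|^2$. Integrating the second equation in (6.1) gives $\operatorname{Re}\int\langle\psi,v\rangle=-Q/2$. Consequently

$$
\int\|\psi+\tfrac12v\|^2\,dy\le N-\frac Q2+\frac Q4=D .
$$

We pair the first equation in (6.1) with $\psi$ and integrate by parts. With $G=\int\langle\psi,\hat\nu\psi\rangle\,dy$, and using $\operatorname{Re}\int\langle\psi',\psi\rangle=0$, this yields

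$$
D=2G+2\operatorname{Re}\int\langle\psi',\psi+\tfrac12v\rangle\,dy\le2G+2\|\nabla\Psi\|^2+\frac D2 .
$$

Thus $D\le4G+4\|\nabla\Psi\|^2$.

**Step 3.** Applying (6.2) to the vector $b_y\Psi$ and integrating over $y$ gives

$$
G\le2\sum_{i<j}\langle\Psi,e^{-|x_i-x_j|/2}\Psi\rangle .
$$

The one-dimensional many-particle Hardy inequality [HHLT] states that hard-core states satisfy

$$
\sum_{i<j}\langle\Psi,|x_i-x_j|^{-2}\Psi\rangle\le2\|\nabla\Psi\|^2 .
$$

Since $x^2e^{-|x|/2}\le16e^{-2}$, we conclude that

$$
D\le(4+256e^{-2})\|\nabla\Psi\|^2\le40\|\nabla\Psi\|^2 .
$$

This proves Proposition 7. ∎

## 7. Conclusion of the main theorems

### 7.1. Proof of Theorem 3

We first integrate Proposition 6 in time and remove the condition on the support of $V$.

**Lemma 14.** *Let $\alpha(t)$ be real, measurable and bounded, and let $V$ be as in Assumption 1. Every solution of $i\partial_t\Phi=(\alpha(t)H_1+\mathbb V(t))\Phi$ satisfies, for almost every $t$,*

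$$
|\partial_t\langle\Phi,\mathcal S_m\Phi\rangle|\le C_m\|V''(t)\|_\infty\langle\Phi,\mathcal S_m\Phi\rangle. \tag{7.1}
$$

*For time-independent $V$,*

$$
e^{-C_m\|V''\|_\infty}\mathcal S_m\le e^{i\mathbb V}\mathcal S_me^{-i\mathbb V}\le e^{C_m\|V''\|_\infty}\mathcal S_m. \tag{7.2}
$$

*Proof.* We claim that $\mathcal S_m$ is bounded on $\Sigma$. It is bounded on $H^1$ because it commutes with $H_1$. Let $\zeta\in C_c^\infty(\mathbb R;[0,1])$ equal $1$ near the origin, and put $W_k(x)=\sqrt{1+x^2}\,\zeta(x/k)$. The second derivatives $W_k''$ are uniformly bounded, so Proposition 6 bounds $[\mathbb W_k,\mathcal S_m]$ in norm, uniformly in $k$. By Fatou's lemma,

$$
\||x|\mathcal S_m\Phi\|\le C_N\|(1+|x|)\Phi\|,
$$

which proves the claim.

Next, fix $t$. Replace $V$ outside $[-k,k]$ by its tangent lines, multiply by $\zeta(x/R_k)$ with $R_k$ sufficiently large, and mollify. This produces $V_k\in C_c^\infty$ with $V_k\to V$ in $C^1_{\rm loc}$ and $\|V_k''\|_\infty\le\|V''\|_\infty+1/k$. In particular $|V_k(x)|\le C(1+x^2)$. Proposition 6 and dominated convergence give

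$$
2\,|\operatorname{Im}\langle\mathcal S_m\Phi,\mathbb V\Phi\rangle|\le C_m\|V''\|_\infty\langle\Phi,\mathcal S_m\Phi\rangle,\qquad\Phi\in\Sigma .
$$

A solution satisfies $\Phi\in L^\infty(\Sigma)$ and $\partial_t\Phi\in L^\infty(\Sigma^*)$. Hence $\langle\Phi,\mathcal S_m\Phi\rangle$ is absolutely continuous, with derivative

$$
2\operatorname{Im}\langle\mathcal S_m\Phi,(\alpha H_1+\mathbb V)\Phi\rangle .
$$

The term with $H_1$ vanishes, and (7.1) follows. Taking $\alpha=0$ and integrating over a unit time interval gives (7.2) on $\Sigma$, and then on $\mathfrak H^N$ by density. ∎

To treat a variable coupling we use the lens transformation; see [GBD] for its use in many-body systems. Define $\Phi$ by

$$
\Psi(t)=D_{a(t)}\,e^{ia\dot a|y|^2/4}\,\Phi(t),\qquad y\in\mathbb R^N .
$$

This preserves our class of solutions, and a direct computation turns (1.1) into

$$
i\partial_t\Phi=\Big(a^{-2}H_1+\sum_j\tilde V(t,y_j)\Big)\Phi,\qquad \tilde V(t,y)=V(t,ay)+\frac{a\ddot a}4y^2. \tag{7.3}
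$$

We apply (7.1) and Grönwall's lemma to (7.3), noting that $\tilde V''=a^2V''+a\ddot a/2$. At the times $0$ and $T$ we apply (7.2) to the phase $a\dot ay^2/4$, whose second derivative is $a\dot a/2$. Together these give (2.3).

Finally, $C_m<7$ for all $m$: this is checked directly for $m\le4$, and $C_m$ is decreasing for $m\ge4$. Since $\mathcal S_m\le N$, (2.3) implies for normalized solutions that

$$
|\langle\mathcal S_m\rangle_T-\langle\mathcal S_m\rangle_0|\le(1-e^{-C_m\Lambda})N\le C_m\Lambda N. \tag{7.4}
$$

The bound on $\mathcal N_n$ now follows from (2.2). ∎

**Remark 15.** Well-posedness of (7.3), and hence of (1.1), follows from the usual energy argument. Uniqueness follows from conservation of the norm. For bounded Lipschitz potentials the Dyson series converges in $\Sigma$. The time derivative of $\langle\Phi,(H_1+|y|^2)\Phi\rangle$ is then at most $C\|\Phi\|^2_\Sigma$, where $C$ depends on the potential only through $\sup|\tilde V'|/(1+|y|)$. Cutting off the potential and taking a weak limit gives a solution in general.

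**Remark 16** (Sharpness). For no even $N$ can $C_1=6$ in Proposition 6 be replaced by $1/2$. By the proof of Lemma 14, it suffices to show this for (7.2).

Let first $N=2$ and $V=x^2$. Then $\mathcal S_1=2-|\phi\rangle\langle\phi|$, where $\phi(r)=2^{-1/2}e^{-|r|/2}$ and $r=x_1-x_2$. The variance of $r^2/2$ in the state $\phi$ is $5$, so $i[\mathbb V,\mathcal S_1]$ has the eigenvalues $\pm\sqrt5$. If (7.2) holds with a constant $C$, we apply it to $\epsilon V$ and differentiate at $\epsilon=0$. This gives $\sqrt5\le4C$.

For $N=2k$ and $\Psi_1,\dots,\Psi_k\in\mathfrak H^2$, define

$$
I_P(\Psi_1\otimes\dots\otimes\Psi_k)(X)=\sum_{X=X_1\sqcup\dots\sqcup X_k}\ \prod_{j=1}^k e^{ijP\sum_{x\in X_j}x}\,\Psi_j(X_j).
$$

These maps are uniformly bounded and intertwine $e^{i\epsilon\mathbb V}$. By the Riemann–Lebesgue lemma, they preserve inner products in the limit $P\to\infty$.

If the $\Psi_j$ are wave packets, their image is within $O(1/P)$ of a wave packet whose partition is the union of theirs. Indeed, the factors $F_{jl}$ between different groups are $1+O(1/P)$, with derivatives $O(1/P)$. By density, the expectation of $\mathcal S_1$ in $I_P\Psi^{\otimes k}$ tends to $k\langle\Psi,\mathcal S_1\Psi\rangle$ for every normalized $\Psi\in\mathfrak H^2$. Hence (7.2) for $2k$ particles implies (7.2) for two particles with the same constant.

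### 7.2. Proof of Theorem 4 and Corollary 5

Proposition 7, applied to $D_{a(0)}^*\Psi_0$, gives

$$
\langle N-\mathcal S_1\rangle_0\le40\,a(0)^2\|\nabla\Psi_0\|^2 .
$$

By (2.2) and (7.4) with $C_1=6$,

$$
\langle\mathcal B\rangle_T\le2\langle N-\mathcal S_1\rangle_T\le80\,a(0)^2\|\nabla\Psi_0\|^2+12\Lambda N .
$$

This is Theorem 4.

In the setting of Corollary 5,

$$
\|\nabla\Psi_0\|^2=\frac{\omega N^2}4,\qquad V''=\frac{\omega^2}2,\qquad a_*^2\omega N=\frac{\pi^2}{\gamma^2}.
$$

We take $T=t$. In case (i), $\Lambda=a_*^2\omega^2t/2$. In case (ii), we have $a(0)^2\le a_*^2/N$, the boundary terms in $\Lambda$ vanish, and

$$
\Lambda\le\tfrac12a_*^2\omega\big(\omega t+\|\theta''\|_{L^1}\big).
$$

Inserting these values in Theorem 4 completes the proof. ∎
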